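\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\title{A second moment proof of the almost sure limit theorem for Wick powers of Gaussian difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a centered Gaussian process on $\R_+$ whose increments are stationary, with variance function $\sigma^2$, and put $\rho=\frac12(\sigma^2)''$. Marcus and Rosen proved, under regularity conditions that make $\rho^k$ integrable at the origin, that
\[
\lim_{h\downarrow0}\int \wick{\Big(\frac{G(x+h)-G(x)}{h}\Big)^k}\,g(x)\,dx=\wick{(G')^k}(g)\qquad\text{a.s.}
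\]
for each bounded measurable $g$ with compact support. We give a short proof that uses only second moments. As a function of $h$, the integral on the left has finite expected total variation near zero, and so it has a limit.
\end{abstract}

\section{Introduction}

Consider a centered Gaussian process $G=\{G(x),x\in\R_+\}$ that starts at zero and has stationary increments, and write $\sigma^2(x-y)=E(G(x)-G(y))^2$. The standing assumptions of Marcus and Rosen \cite{MR} are the following:
\begin{gather}
\sigma^2\text{ is convex and varies regularly at zero};\label{a1}\\
h^2/\sigma^2(h)\to0\quad\text{and}\quad\sigma^2(h)/h\to0\quad\text{as }h\to0;\label{a2}\\
\frac{\sigma^2(s+h)+\sigma^2(s-h)-2\sigma^2(s)}{h^2}\le C\,\frac{\sigma^2(s)}{s^2},\qquad 0<h\le s/8;\label{a3}\\
\rho(s):=\tfrac12(\sigma^2)''(s)\text{ exists for every }s\ne0.\label{a4}
\end{gather}
The function $\rho$ is even and nonnegative. As in \cite{MR}, $G$ is taken to have continuous paths.

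Let $\BB_0(\R_+)$ denote the bounded Lebesgue measurable functions on $\R_+$ that vanish outside a compact set. The generalized derivative of $G$ is the Gaussian field $G'(f)=\int f\,dG$, $f\in\BB_0(\R_+)$. It satisfies $G'(I_{(a,b]})=G(b)-G(a)$ and
\begin{equation}\label{cov}
E\big(G'(f)G'(\tilde f)\big)=\iint\rho(s-t)f(s)\tilde f(t)\,ds\,dt.
\end{equation}

For a centered Gaussian variable $\xi$, the Wick powers $\wick{\xi^k}$ are given by
\[
e^{t\xi-t^2E\xi^2/2}=\sum_{k\ge0}\frac{t^k}{k!}\,\wick{\xi^k}\,,\quad\text{that is,}\quad
\wick{\xi^k}=\sum_{j\le k/2}(-1)^j\binom{k}{2j}E(\xi^{2j})\,\xi^{k-2j}.
\]
If $(\xi,\eta)$ is centered and jointly Gaussian, the product of the two generating functions, at $s$ and $t$, has mean $e^{stE\xi\eta}$. Comparing coefficients gives the classical identity \cite[Theorem 3.9]{Janson}
\begin{equation}\label{wick}
E\big(\wick{\xi^k}\;\wick{\eta^k}\big)=k!\,(E\xi\eta)^k.
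\end{equation}

Wick powers of $G'$ are defined by smoothing. For $\epsilon>0$ let $f_\epsilon$ be a continuous symmetric probability density supported in $[-\epsilon,\epsilon]$. Following \cite{MRae}, set
\begin{equation}\label{def}
\wick{(G')^k}(g)=\lim_{\epsilon\to0}\int\wick{\big(G'(f_\epsilon(\cdot-x))\big)^k}\,g(x)\,dx\qquad\text{in }L^2.
\end{equation}
(The existence of this limit also comes out of the proof below.) The object of study is
\begin{equation}\label{X}
X_h=\int\wick{\Big(\frac{G(x+h)-G(x)}{h}\Big)^k}\,g(x)\,dx,\qquad h>0.
\end{equation}

In this paper we give an elementary proof of the main theorem of \cite{MR}, which is assertion (\ref{main}) below. The bound (\ref{var}) is an addition, and it is the reason the proof is short.

\begin{theorem}\label{thm}
Suppose that $G$ satisfies (\ref{a1})--(\ref{a4}). Let $k\ge1$ be an integer, and suppose that for some $0<\delta<1/2$, $M>0$ and $C_M<\infty$,
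\begin{align}
\rho(x)&\le C_M|x|^{-(1-\delta)/k}, && 0<|x|\le M,\label{h1}\\
|\rho(x+h)-\rho(x)|&\le C_M\frac{|h|}{|x|}\,\rho(x), && 4|h|\le|x|\le M.\label{h2}
\end{align}
Then, for each $g\in\BB_0(\R_+)$,
\begin{equation}\label{main}
\lim_{h\downarrow0}X_h=\wick{(G')^k}(g)\qquad\text{a.s.}
\end{equation}
Moreover, the total variation $V(h)$ of $t\mapsto X_t$ on $(0,h]$ satisfies
\begin{equation}\label{var}
\|V(h)\|_2\le Ch^{\delta/2},\qquad 0<h\le M/10,
\end{equation}
with $C$ independent of $h$.
\end{theorem}

The proof of (\ref{main}) in \cite{MR}, which is the only one we know of, starts from two estimates,
\begin{equation}\label{old}
\|X_h-\wick{(G')^k}(g)\|_2\le Ch^{\delta/2},\qquad
\|X_b-X_a\|_2\le C\Big(\frac{|b-a|}{ab}\Big)^{1/2},
\end{equation}
the first of which is imported from \cite{MRae}. These are transferred to an exponential Orlicz space by the equivalence of norms on a Gaussian chaos. A majorizing measure theorem is then proved for that space, and its hypothesis is checked.

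A now familiar way to obtain continuity of Wick powers in a real parameter is to combine hypercontractivity with Kolmogorov's criterion; see, for example, Zine \cite[Proposition 4.1]{Zine}. This could replace the majorizing measures, since the two bounds in (\ref{old}) together give a H\"older estimate. One would still need the $L^2$ estimates, the equivalence of moments and a chaining theorem. For a discrete analogue of (\ref{main}) for fractional Brownian motion, proved by the Borel--Cantelli lemma, see Bercu, Nourdin and Taqqu \cite[Section 6]{BNT}.

Our observation is that the square root in (\ref{old}) is unnecessary. Both bounds can be replaced by the single estimate
\begin{equation}\label{new}
\|X_b-X_a\|_2\le C\,b^{\delta/2-1}(b-a),\qquad 0<a<b\le M/10.
\end{equation}
The right side is linear in $b-a$, and $t^{\delta/2-1}$ is integrable at zero. Hence the increments can simply be added up, and there is no call for higher moments, chaining or the Borel--Cantelli lemma.

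To obtain (\ref{new}) we use the covariance formula (\ref{WW}), which Marcus and Rosen used in \cite[proof of Lemma 3.1]{MRae} to construct (\ref{def}). It shows that $X_h$ has the covariance structure of the averages of a stationary field over the cubes $[0,h]^k$. In this sense (\ref{main}) is a local ergodic theorem, of the kind Gaposhkin \cite{Gap} studied for second order stationary processes. The difference of the uniform densities on two such cubes has integral zero and $L^1$ norm of order $(b-a)/b$. The first fact gives the factor $b^{\delta/2}$ in (\ref{new}), and the second gives the rest.

Section \ref{sec-L2} contains the $L^2$ estimates, and Section \ref{sec-var} the standard argument that adds up the increments. Theorem \ref{thm} is deduced in Section \ref{sec-proof}. No result of \cite{MR} or \cite{MRae} is assumed.

\section{$L^2$ estimates}\label{sec-L2}

We may regard $G$ as defined on the whole line. Indeed, the laws of the processes $G(\cdot+N)-G(N)$ on $[-N,\infty)$ are consistent, and Theorem \ref{thm} concerns only the law of $G$.

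For completeness we recall why (\ref{cov}) holds; compare \cite[Lemma 2.1]{MRae}. By (\ref{a3}), $\rho$ is locally bounded on $(0,\infty)$. By convexity and (\ref{a2}), $0\le(\sigma^2)'(s)\le\sigma^2(2s)/s\to0$ as $s\downarrow0$. Therefore $(\sigma^2)'(s)=2\int_0^s\rho$, and $\sigma^2(x)=\int_0^x\int_0^x\rho(s-t)\,ds\,dt$. Polarization gives (\ref{cov}) for step functions. Since $\rho$ is locally integrable, the right side of (\ref{cov}) is a continuous form on each $L^2[-N,N]$, so $G'$ and (\ref{cov}) extend to these spaces.

In the rest of this section the hypotheses of Theorem \ref{thm} are in force, and $g\in\BB_0(\R_+)$ vanishes outside an interval of length $M$. Constants $C$ depend only on $k,\delta,M,C_M$ and $g$. For $u\in\R^k$ write $|u|=\max_i|u_i|$ and
\begin{equation}\label{K}
K(u)=k!\iint\prod_{i=1}^k\rho(x-y+u_i)\,g(x)g(y)\,dx\,dy.
\end{equation}

\begin{lemma}\label{lem-K}
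For $|u|\le M/5$ the integral (\ref{K}) converges absolutely, and
\[
|K(u)-K(0)|\le C|u|^\delta.
\]
\end{lemma}

\begin{proof}
Let $r=|u|>0$ and substitute $z=x-y$. By (\ref{h1}), $\rho^k$ is integrable on $[-M,M]$. Since $g$ is bounded, both assertions follow once we show that
\[
\int_{|z|\le M}\Big|\prod_{i=1}^k\rho(z+u_i)-\rho^k(z)\Big|\,dz\le Cr^\delta.
\]
By H\"older's inequality and (\ref{h1}), the range $|z|\le4r$ contributes at most $2\int_{|z|\le5r}\rho^k(z)\,dz\le Cr^\delta$. In the range $4r<|z|\le M$, (\ref{h2}) gives $\rho(z+u_i)=(1+\theta_i)\rho(z)$ with $|\theta_i|\le C_Mr/|z|\le C_M/4$. There the integrand is at most $Cr|z|^{-1}\rho^k(z)\le Cr|z|^{\delta-2}$, and its integral is at most $Cr^\delta$ because $\delta<1$.
\end{proof}

For a bounded probability density $f$ with compact support, set
\[
W(f)=\int\wick{\big(G'(f(\cdot-x))\big)^k}\,g(x)\,dx.
\]
The process $x\mapsto G'(f(\cdot-x))$ is stationary and mean square continuous, and we use a measurable version of it. The next lemma is the key step.

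\begin{lemma}\label{lem-W}
Let $f$ and $\tilde f$ be bounded probability densities supported in $[-h,h]$, where $h\le M/10$. Then
\[
\|W(f)-W(\tilde f)\|_2\le Ch^{\delta/2}\int|f-\tilde f|.
\]
\end{lemma}

\begin{proof}
By (\ref{wick}) and (\ref{cov}),
\[
E\big(W(f)W(\tilde f)\big)=k!\iint\Big(\iint\rho(x-y+s-t)f(s)\tilde f(t)\,ds\,dt\Big)^k g(x)g(y)\,dx\,dy.
\]
Write the $k$-th power as an integral over $\R^k\times\R^k$, and integrate in $x$ and $y$ first. Fubini's theorem applies by Lemma \ref{lem-K} for $|g|$. With the notation $f^{\otimes k}(s)=f(s_1)\cdots f(s_k)$ we get
\begin{equation}\label{WW}
E\big(W(f)W(\tilde f)\big)=\int_{\R^k}\int_{\R^k}K(s-t)\,f^{\otimes k}(s)\tilde f^{\otimes k}(t)\,ds\,dt.
\end{equation}
Put $F=f^{\otimes k}-\tilde f^{\otimes k}$. It is supported in $[-h,h]^k$ and has integral zero. Therefore (\ref{WW}) and Lemma \ref{lem-K} give
\begin{align*}
\|W(f)-W(\tilde f)\|_2^2&=\int_{\R^k}\int_{\R^k}\big(K(s-t)-K(0)\big)F(s)F(t)\,ds\,dt\\
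&\le Ch^\delta\Big(\int|F|\Big)^2.
\end{align*}
Replacing $f$ by $\tilde f$ in one factor at a time shows that $\int|F|\le k\int|f-\tilde f|$.
\end{proof}

\section{A convergence condition for stochastic processes in $L^2$}\label{sec-var}

\begin{lemma}\label{lem-var}
Let $\{Y_t,\,0<t\le h\}$ have continuous paths. Suppose that, for some integrable $\phi\ge0$,
\[
\|Y_b-Y_a\|_2\le\int_a^b\phi(t)\,dt,\qquad 0<a<b\le h.
\]
Then the total variation $V$ of $Y$ on $(0,h]$ satisfies $\|V\|_2\le\int_0^h\phi$. In particular, $\lim_{t\downarrow0}Y_t$ exists almost surely.
\end{lemma}

\begin{proof}
Let $V_n=\sum_{j=1}^{2^n-1}|Y_{(j+1)h2^{-n}}-Y_{jh2^{-n}}|$. By the triangle inequality, $V_n$ increases with $n$ and $\|V_n\|_2\le\int_0^h\phi$. Since the paths are continuous, $V_n\uparrow V$, and the bound follows by monotone convergence. Thus $V<\infty$ almost surely, and a function of finite variation on $(0,h]$ has a finite limit at zero.
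\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

The integrals in (\ref{def}) and (\ref{X}) are linear in $g$, and total variation is subadditive. Cutting $g$ into finitely many pieces, we may therefore assume that it vanishes outside an interval of length $M$.

The Wick power in (\ref{X}) is a polynomial in $(G(x+h)-G(x))/h$ and $\sigma^2(h)/h^2$, so $X_h$ is continuous in $h>0$. Also $X_h=W(p_h)$, where $p_h=h^{-1}I_{(0,h]}$. For $0<a<b\le M/10$ we have $\int|p_b-p_a|=2(b-a)/b$, so Lemma \ref{lem-W} gives
\[
\|X_b-X_a\|_2\le C\,b^{\delta/2-1}(b-a)\le C\int_a^bt^{\delta/2-1}\,dt.
\]
By Lemma \ref{lem-var}, (\ref{var}) holds and $X_0:=\lim_{h\downarrow0}X_h$ exists almost surely.

It remains to identify $X_0$. Since $|X_\epsilon-X_0|\le V(\epsilon)$ and $\int|f_\epsilon-p_\epsilon|\le2$, Lemma \ref{lem-W} and (\ref{var}) give
\[
\|W(f_\epsilon)-X_0\|_2\le\|W(f_\epsilon)-W(p_\epsilon)\|_2+\|V(\epsilon)\|_2\le C\epsilon^{\delta/2}.
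\]
Hence the limit in (\ref{def}) exists and equals $X_0$. This proves (\ref{main}).\qed

\begin{remark}
For $x<\epsilon$ the function $f_\epsilon(\cdot-x)$ in (\ref{def}) may reach the negative half-line, where we used the extension of $G$. Restricting the function to $\R_+$ instead gives the same limit. Indeed, since $\rho\ge0$, the computation leading to (\ref{WW}) and H\"older's inequality show that, under either convention, the integral over $0\le x\le\epsilon$ has second moment at most $k!\,\|g\|_\infty^2\,\epsilon\int_{|z|\le3\epsilon}\rho^k(z)\,dz$. This tends to zero.
\end{remark}

\end{document}
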